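# Unit disk graphs: the number of minimal obstructions, and a counterexample to the bipartite complement conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atminas and Zamaraev found infinitely many minimal non-unit-disk graphs, linearly many on at most $n$ vertices. We show that the true number is $n^{(1+o(1))n}$. They also conjectured that co-bipartite unit disk graphs are closed under bipartite complementation. We disprove this conjecture.

## 1. Introduction

A graph is a *unit disk graph* (UDG) if its vertices $v$ can be placed at points $z_v\in\mathbb R^2$ so that $uv$ is an edge exactly when $|z_u-z_v|\le1$. After a slight shrinking and perturbation, we may assume that no distance equals $1$ and that the $x$-coordinates are distinct.

A *minimal non-UDG* is a non-UDG all of whose proper induced subgraphs are UDGs. Let $M(n)$ be the number of minimal non-UDGs on at most $n$ vertices, up to isomorphism.

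A graph is *co-bipartite* if its vertices are partitioned into two cliques. Its *bipartite complement* keeps the two cliques and exchanges edges and non-edges between them.

**Previous results.** Seven minimal non-UDGs were known before the work of Atminas and Zamaraev [1]. They added several small graphs and three infinite families:

- $\overline{K_2+C_{2k+1}}$ for $k\ge1$;
- $\overline{C_{2k}}$ for $k\ge4$;
- $C_{2k}$ with both colour classes made into cliques, for $k\ge4$.

This gives $M(n)=\Omega(n)$. Later accounts [3, 9] refer to these examples, and I know of no better unconditional lower bound.

Atminas and Zamaraev also proved that the bipartite complement of a co-bipartite UDG is a UDG if the edges between the two cliques form a $C_4$-free graph. They conjectured that this holds for every co-bipartite UDG. To my knowledge, the conjecture has remained open.

**New results.**

**Theorem 1.** *There are constants $c,C>0$ such that, for all sufficiently large $n$,*
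$$\left(\frac{cn}{\log n}\right)^n\le M(n)\le (Cn)^n .$$
*In particular, $M(n)=n^{(1+o(1))n}$.*

By the enumeration of McDiarmid and Müller [6], there are $n^{(1+o(1))n}$ unlabelled UDGs on $n$ vertices. On this scale, the minimal obstructions are as numerous as the UDGs themselves.

**Theorem 2.** *There is a co-bipartite UDG on $6288$ vertices whose bipartite complement is not a UDG.*

The number $6288$ has not been optimised.

**Methods and credit.** Both proofs replace exact incidences by small clusters of objects. This device comes from the theory of oriented matroids [4, 7]. McDiarmid and Müller [5] applied it to UDGs, together with von Staudt constructions and the encoding of a line by two disks. We use these ideas and prove the versions we need.

For Theorem 1 we attach a long, barely inconsistent chain of inequalities to a small rigid frame. Almost every vertex carries about $\log n$ bits of information and is needed for the inconsistency. Long minimal inconsistent configurations also occur in [2].

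For Theorem 2 we show that certain projections between unit circles have a Schwarzian derivative whose sign is determined by the graph. Bipartite complementation reverses this sign. The contradiction then comes from the minimum principle of one-dimensional dynamics [8].

We use two published results without proof.

- **Crossing lemma** [1, Lemma 1]. In a representation of an induced $C_4$, the segments of the two non-edges cross in a single point interior to both.
- **Warren's bound** [10]. If $s\ge v$, then $s$ real polynomials of degree at most $d$ in $v$ variables have at most $(4eds/v)^v$ sign patterns without zeros.

## 2. Two geometries and a cluster lemma

Each of our two geometries has two types of *objects*, called points and lines, and a smooth pairing $\langle p,l\rangle$. A point and a line are *incident* if their pairing is zero.

**Linear geometry.** Points and lines are vectors in $\mathbb R^3$, and the pairing is the dot product. The affine point $(x,y)$ is the vector $(x,y,1)$.

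**Arc geometry.** Fix a smooth even function $\varphi$ on $\mathbb R$ with $\varphi''\le-1$ everywhere and $\varphi(t)=\sqrt{1-t^2}$ for $|t|\le\frac12$. Points $p=(x_p,y_p)$ and lines $l=(x_l,y_l)$ are elements of $\mathbb R^2$, and
$$\langle p,l\rangle=y_p-y_l-\varphi(x_p-x_l).$$
Thus the line $l$ is a curve extending the top arc of the unit circle centred at $l$. If $y_p>y_l$ and $|x_p-x_l|\le\frac12$, then $\langle p,l\rangle$ has the sign of $|p-l|-1$. We call the first coordinate of an object its *abscissa*.

In the identity
$$\langle q,l\rangle-\langle q,m\rangle-\langle p,l\rangle+\langle p,m\rangle=\int_{x_p}^{x_q}\!\int_{x_l}^{x_m}-\varphi''(x-a)\,da\,dx$$
the integrand is at least $1$. This gives the following facts.

- **(G1)** Two lines with different abscissas have a unique common point, which depends smoothly on them.
- **(G2)** As $p$ moves along a line $m$, the pairing $\langle p,l\rangle$ is monotone in $x_p$, and strictly monotone if $x_l\ne x_m$.
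- **(G3)** If $q\in m$ and $p\in m\cap l$, then $\langle q,l\rangle$ has the sign of $(x_q-x_p)(x_m-x_l)$.

Statements (G1) and (G2) also hold with points and lines exchanged.

**Segments and hulls.** In linear geometry, segments have their usual meaning. In arc geometry, take two objects of the same type. If their abscissas are equal, their segment is the vertical segment between them. Otherwise they are incident with a unique common object, and their segment consists of all objects incident with it that have intermediate abscissa.

In both geometries, the pairing with any fixed object is monotone along a segment. The *hull* of a set is its closure under taking segments. A strict sign that holds throughout a set therefore holds throughout its hull. In arc geometry, taking the hull does not enlarge the interval spanned by the abscissas.

A *construction* is a finite sequence of objects $o_i$, each with $r_i\le2$ designated *parents*. The parents are earlier objects of the opposite type that are incident with $o_i$. The parents of one object must be linearly independent in linear geometry, and distinct in arc geometry.

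**Lemma 3.** *For every construction there are disjoint clusters $C_i$, consisting of $2^{r_i}$ objects arbitrarily close to $o_i$, with the following properties.*

*(a) No two cluster members are incident. If $\langle o_i,o_j\rangle\ne0$, all pairings between $C_i$ and $C_j$ have its sign.*

*(b) Suppose the cluster members are mapped to objects of the same type and geometry, so that the sign of every pairing is multiplied by a fixed $\chi\in\{1,-1\}$. Then there are objects $\hat o_i$ in the hulls of the images of the $C_i$ that satisfy all the parent incidences. Moreover, $\langle\hat o_i,\hat o_j\rangle$ has the sign of $\chi\langle o_i,o_j\rangle$ whenever the latter is nonzero.*

*Proof.* The gradients at $o_i$ of its pairings with its parents are linearly independent. In arc geometry this holds because two distinct parents have different abscissas. Hence all $2^{r_i}$ strict sign patterns against the parents occur arbitrarily near $o_i$. Let $C_i$ contain one object for each pattern.

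Choose the clusters in reverse order. Take each $C_i$ so close to $o_i$ that replacing $o_i$ by a member of $C_i$ changes no nonzero sign against a cluster already chosen. If all clusters are small, a final generic perturbation gives (a).

For (b), define $\hat o_i$ inductively. If $r_i=0$, take the single image. If $r_i=2$, the four images realise all four strict sign patterns against the two hatted parents. The segment between the images with patterns $(+,+)$ and $(-,+)$ contains an object with pattern $(0,+)$. In the same way we find one with pattern $(0,-)$. The segment between these two contains an object with pattern $(0,0)$, which we take as $\hat o_i$. If $r_i=1$, one segment suffices.

The last assertion follows from (a), because strict signs pass to hulls. ∎

## 3. Proof of Theorem 1

### 3.1 The upper bound

For $j\ge3$ points $z_u=(x_u,y_u)$, apply Warren's bound to the $j(j-1)$ polynomials $|z_u-z_v|^2-1$ and $x_u-x_v$, where $u<v$. There are at most $(4ej)^{2j}$ strict sign patterns.

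Each unlabelled UDG gives at least $j!$ patterns, by relabelling one representation. Non-isomorphic graphs give different patterns. So there are at most $(16e^3j)^j$ unlabelled UDGs on $j$ vertices.

A minimal non-UDG on $j+1$ vertices is obtained from one of them by adding a vertex in one of $2^j$ ways. Summing over $j<n$ gives $M(n)\le(Cn)^n$.

### 3.2 The frame and the chains

For the lower bound we work in linear geometry. Fix integers $r,k\ge3$. A *code* is a sequence
$$\sigma=(a_0,\dots,a_k;\,b_1,\dots,b_k)$$
of integers in $(r,2r]$. Its *weight* is $\sum_{i=1}^k b_i(a_{i-1}+a_i)$, which is at most $8kr^2$. Fix a weight $Y$ shared by at least $r^{2k+1}/(8kr^2)$ codes, and consider only these codes.

**The frame.** Start with the four *base points* $(0,0),(1,0),(0,1),(1,1)$, which have no parents. Every further object is a join or a meet of two earlier objects, and no projective object is listed twice. A point at infinity is represented by $(1,0,0)$ or by a vector with positive second coordinate.

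First add the six joins of the base points. From them obtain the line at infinity and the points at infinity of slopes $0,\pm1,\infty$. We can now draw lines of these four slopes through any constructed affine point.

From $(0,c)$, a bounded number of such operations yields the points $(1,c)$, $(0,c\pm1)$, $(c,c)$, $(0,2c)$ and the line $x=c$. Joining $(0,0)$ to $(1,c)$ yields the point at infinity of slope $c$. The binary expansion of $Y$ yields $(0,Y)$ and $(0,Y+1)$. Finally, for $c=0$ and $c=Y$, intersect $y=x+c$ with $y=-x+c+1$ and draw the horizontal line through the resulting point.

This construction is the *frame*. It has $O(r+\log Y)$ objects and contains:

- the line at infinity, the point $D=(0,1,0)$, and the points $(\pm1,b,0)$ for integers $r<b\le2r$;
- the lines $x=c$ for integers $|c|\le2r$;
- the lines $y=\frac12$ and $y=Y+\frac12$.

Except for these last two lines and the points $(\frac12,\frac12)$ and $(\frac12,Y+\frac12)$, all its affine points have integer coordinates, and all its non-vertical affine lines have integer slope and intercept.

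**The chain of a code.** Put $y_0=\frac12$ and $y_i=y_{i-1}+b_i(a_{i-1}+a_i)$, so that $y_k=Y+\frac12$. Let
$$P_i=((-1)^ia_i,\;y_i,\;1),\qquad Q_i=((-1)^i,\;b_i,\;0).$$
Let $V_i$ be the frame line $x=(-1)^ia_i$. Let $L_i$ be the line through $P_{i-1}$, $P_i$ and the frame point $Q_i$, with its positive side upwards. The *chain* consists of $P_0,\dots,P_k$ and $L_1,\dots,L_k$.

Consecutive heights $y_i$ differ by more than $2r^2$. On the strip $|x|\le2r$, the height of $L_i$ is between $y_{i-1}-2r^2$ and $y_i+2r^2$. Hence
$$\langle P_j,L_i\rangle>0\quad(j>i),\qquad \langle P_j,L_i\rangle<0\quad(j<i-1).\tag{1}$$

The $P_i$ have half-integer heights. The $L_i$ have integer slopes and half-integer intercepts. At $x=\frac12$, the height of $L_i$ is strictly between $y_0$ and $y_k$. Therefore the following list covers all incidences that involve a chain object. We replace each by a *prescribed* strict sign.

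- **(A$_i$)** $P_i$ is on the inner side of $V_i$, that is, the side containing the $y$-axis.
- **(B$_i$)** $Q_i$ is on the positive side of $L_i$.
- **(C$_i$)** $P_{i-1}$ is above $L_i$, and $P_i$ is below $L_i$.
- **(E)** $P_0$ is below $y=\frac12$, and $P_k$ is above $y=Y+\frac12$.

For all other pairs that involve a chain object, the prescribed sign is the actual sign.

**Lemma 4.** *If any one condition (A$_i$) or (B$_i$) is omitted, an arbitrarily small perturbation of the chain realises all the remaining prescribed signs against the unchanged frame.*

*Proof.* Slightly increase the parameter $a_i$ or $b_i$ of the omitted condition. Decrease all other parameters by much smaller amounts. The new values satisfy $\sum_j b'_j(a'_{j-1}+a'_j)>Y$. So there are $y'_j$ close to $y_j$ with
$$y'_0<y_0,\qquad y'_k>y_k,\qquad y'_j-y'_{j-1}<b'_j(a'_{j-1}+a'_j).$$
Take $P'_j=((-1)^ja'_j,y'_j,1)$. Let $L'_j$ have slope $(-1)^jb'_j$ and pass just below $P'_{j-1}$. It then passes above $P'_j$. All listed conditions except the omitted one hold, and the originally nonzero signs persist. ∎

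### 3.3 The graphs

For small $\eta>0$, the vector $\nu=(\eta^2,\eta,1)$ has positive dot product with every frame point and chain point. No frame line or chain line is a multiple of $\nu$, because each contains one of these points. Choose $d\perp\nu$ such that $d\cdot l\ne0$ for all these lines, for all codes.

For every code and every omitted condition, fix a perturbed chain from Lemma 4 that preserves the signs of $d\cdot L_j$. There are finitely many such chains. Apply Lemma 3 to the frame. Take the clusters so small that they preserve all nonzero signs against $\nu$, against $d$, and against these perturbed chains.

The graph $G_\sigma$ has two kinds of vertices.

- Its *point vertices* are the $P_i$ and the members of the point clusters.
- Its *line vertices* are the $L_i$ and the two vectors $l,-l$ for each member $l$ of a line cluster.

The point vertices form a clique. Two line vertices are adjacent when their dot products with $d$ have the same sign. A point vertex and a line vertex are adjacent when their sign is positive. For pairs that involve the chain we use the prescribed signs: a cluster member inherits the sign of its frame object, and $-l$ has the opposite sign to $l$.

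The vertices outside the chain are called *frame vertices*. They are the same for all codes, and their number is $F=O(r+\log Y)$.

**Lemma 5.** *Deleting from $G_\sigma$ any of the following leaves a UDG: one chain vertex, all vertices coming from some $V_i$, or all vertices coming from some $Q_i$.*

*Proof.* Each such deletion removes a condition (A$_i$) or (B$_i$). So the clusters and one of the perturbed chains realise all remaining signs.

Choose linear coordinates in which $\nu\cdot p$ is the third coordinate of $p$ and $d=(0,1,0)$. The point vertices become affine points. A line vertex $l$ becomes an upper or lower half-plane, according to the sign of $d\cdot l$. Compress the $y$-axis so that all boundary slopes are less than $1/10$ in absolute value.

Replace each half-plane by a disk of radius $R$ inside it, tangent to its boundary at a fixed point. For large $R$:

- each disk contains exactly the point vertices of its half-plane;
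- the point vertices are within distance $R$ of one another;
- two centres are within distance $R$ exactly when their half-planes are both upper or both lower.

Place each line vertex at the centre of its disk and scale by $1/R$. ∎

**Lemma 6.** *$G_\sigma$ is not a UDG.*

*Proof.* Suppose $v\mapsto z_v$ is a representation. Map each point vertex $p$ to $(z_p,1)$. Map each member $l$ of a line cluster to the coefficient vector of the affine function
$$z\longmapsto |z-z_{-l}|^2-|z-z_l|^2.$$
Every point vertex is adjacent to exactly one of $l$ and $-l$, so this function has the correct sign at every point vertex. Lemma 3 gives a vector $\hat o$ for each frame object $o$. The images of the $P_i$ have their prescribed signs against the hatted lines.

We first show that the hatted frame is a linear copy of the frame. Every frame line misses a base point, and every frame point misses one of the six base joins. Hence no $\hat o$ is zero. Any three hatted base points are linearly independent, because their pairings with their three hatted joins form a nonsingular diagonal matrix.

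Apply an invertible linear map to all points, and its inverse transpose to all lines, so that each hatted base point becomes a multiple of the original one. By induction along the construction, $\hat o=\lambda_o o$ with $\lambda_o\ne0$ for every frame object.

If $p$ and $l$ are not incident, then $\lambda_p\lambda_l>0$. Any two base points are missed by the join of the other two. Together with the previous observations, this shows that the non-incidence graph of the frame is connected. So all $\lambda_o$ have the same sign, which we may take to be positive.

By its sign against the line at infinity, the image of $P_i$ is now a positive multiple of a vector $\tilde P_i=(X_i,Z_i,1)$. Its other signs give
$$0<(-1)^iX_i<a_i,\qquad Z_0<\tfrac12,\qquad Z_k>Y+\tfrac12.\tag{2}$$

The vertex $L_i$ is adjacent to $P_{i-1}$ and to the whole clusters of $Q_i$ and $D$, but not to $P_i$. A disk is convex, so $z_{P_i}$ is not in the convex hull of these neighbours. Therefore $\tilde P_i$ is not a nonnegative combination of $\tilde P_{i-1}$, $Q_i$ and $D$. With $t_i=|X_{i-1}|+|X_i|$, however,
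$$\tilde P_i=\tilde P_{i-1}+t_iQ_i+(Z_i-Z_{i-1}-t_ib_i)D .$$
Hence $Z_i-Z_{i-1}<t_ib_i<b_i(a_{i-1}+a_i)$. Summing gives $Z_k-Z_0<Y$, which contradicts (2). ∎

### 3.4 Counting

Choose a minimal non-UDG induced subgraph $H_\sigma$ of each $G_\sigma$. By Lemma 5, it contains the whole chain and at least one vertex coming from each $V_i$ and each $Q_i$.

Suppose $F+2k+1\le n$, and fix a graph $H$. For a code $\sigma$ and an isomorphism $H_\sigma\to H$, record:

1. the image of each frame vertex, or the fact that it is absent;
2. which of the other vertices of $H$ are point vertices;
3. the unordered sets $\{V_i\}$ and $\{Q_i\}$.

There are at most $(n+1)^F2^{n+4r}$ records. We claim that $H$ and the record determine $\sigma$.

By (1) and (C$_i$), the chain points adjacent to $L_i$ are $P_{i-1},P_{i+1},\dots,P_k$. There are $k-i+1$ of them, which identifies each $L_i$ in $H$. Since $k\ge3$, the $P_j$ have distinct neighbourhoods among the $L_i$, so they are identified too.

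Now $a_i$ is the least $a>0$ such that the line $x=(-1)^ia$ is recorded and $P_i$ has the inner sign against it. Similarly, $b_i$ is the least $b$ such that $((-1)^i,b,0)$ is recorded and has positive sign against $L_i$. These signs can be read from the surviving frame vertices. This proves the claim, and so
$$M(n)\ge\frac{r^{2k+1}}{8kr^2\,(n+1)^F\,2^{n+4r}}.$$

Take $r=\lfloor n/\log n\rfloor$. For all $k\le n$ we have $F\le C_1r$, with $C_1$ an absolute constant. Take $k=\lfloor(n-1-C_1r)/2\rfloor$. Since $n^{O(r)}=2^{O(n)}$, the bound becomes $(n/\log n)^n2^{-O(n)}$. This proves Theorem 1. ∎

## 4. Projections between unit circles

From now on we work in arc geometry. Call a set of objects *narrow* if $|x_p-x_l|<2/5$ for each of its points $p$ and lines $l$. For an incident pair in a narrow set, write
$$p-l=\mathbf e(\theta):=(\sin\theta,\cos\theta),\qquad \theta=\theta(p,l)=\arcsin(x_p-x_l).$$
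Then $|\tan\theta|<\frac12$. We use $u=\tan\theta(p,l)$ as the *standard coordinate* on $l$.

The Schwarzian derivative of a function $g(u)$ with $g'\ne0$ is
$$\{g,u\}=\frac{g'''}{g'}-\frac32\left(\frac{g''}{g'}\right)^2.$$
It satisfies $\{\tan\theta,\theta\}=2$ and the chain rule
$$\{g,\tau\}=\{g,u\}\,(du/d\tau)^2+\{u,\tau\}.$$
In particular, if several maps have Schwarzian derivatives of the same strict sign, so does their composition.

### 4.1 An exact formula

Fix a point $q$ and a line $l$ that are not incident. Let a line $m$ vary through $q$ and meet $l$ at $P$, with $\{q,l,m,P\}$ narrow. Put
$$\alpha=\theta(q,m),\qquad\beta=\theta(P,m),\qquad\gamma=\theta(P,l),$$
$$s=\alpha-\beta,\qquad t=\gamma-\beta,\qquad S=\tan\tfrac s2,\qquad T=\tan\tfrac t2 .$$
Then $|S|,|T|<\frac12$. By (G3), the product $ST$ is nonzero and has the sign of $\langle q,l\rangle$.

The fixed vector $v=q-l$ equals $\mathbf e(\alpha)-\mathbf e(\beta)+\mathbf e(\gamma)$. Expanding its squared length gives
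$$f:=\frac{|v|^2-1}{2}=\sin s\,\sin t\,(1+ST)=\frac{4ST(1+ST)}{(1+S^2)(1+T^2)}.\tag{3}$$

**Lemma 7.** *We have $\{\tan\gamma,\alpha\}=2+\frac32\Phi(S,T)$, where*
$$\Phi=A\left(1-\frac{S^2}{T^2}\right),\qquad A=\frac{ST(1+ST)(3+S^2-ST+T^2)}{(1+S^2)^2}.$$

*Proof.* Differentiate the expression for $v$ and take the dot product with $\mathbf e(\beta)$. This gives $\sin s\,d\alpha+\sin t\,d\gamma=0$. Choose a local parameter $\tau$ with
$$d\alpha/d\tau=\sin t,\qquad d\gamma/d\tau=-\sin s.$$

Let $c=\cos t$. From $|v-\mathbf e(\alpha)|=|\mathbf e(\gamma)-\mathbf e(\beta)|$ we get $c=v\cdot\mathbf e(\alpha)-f$. Writing subscripts for derivatives, we obtain $c_{\alpha\alpha}=-(c+f)$ and
$$R:=c_\alpha^2=1+2f-(c+f)^2=\sin^2t+2f(1-c)-f^2.$$
With $W=(d\alpha/d\tau)^2=1-c^2$, the definition of the Schwarzian gives
$$\{\alpha,\tau\}=\frac{W_{\alpha\alpha}}2-\frac{3W_\alpha^2}{8W}=c(c+f)+\frac R2-\frac{3R}{2\sin^2t}.$$
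Add $2\sin^2t$, and use $2/(1+c)=1+T^2$ and (3). The result is
$$\{\tan\alpha,\tau\}=-\frac{1+f+f^2}{2}+\frac32\left(\sin^2t-fT^2+(1+ST)^2\sin^2s\right).$$
By symmetry, $\{\tan\gamma,\tau\}$ is the same expression with $s$ and $t$ exchanged. Subtracting and applying the chain rule, we get
$$(\{\tan\gamma,\alpha\}-2)\sin^2t=\frac32\left[ST(2+ST)(\sin^2t-\sin^2s)+f(T^2-S^2)\right].$$

Let $N=(1+S^2)(1+T^2)$. Then $\sin^2t-\sin^2s=4(T^2-S^2)(1-S^2T^2)/N^2$, so the bracket equals
$$f(T^2-S^2)\,\frac{(1-ST)(2+ST)+N}{N}=f(T^2-S^2)\,\frac{3+S^2-ST+T^2}{N}.$$
Dividing by $\sin^2t=4T^2/(1+T^2)^2$ gives $\Phi$. ∎

**Lemma 8.** *Let $(S,T)$ and $(S',T')$ have nonzero entries of absolute value less than $\frac12$. Let $f,\Phi$ and $f',\Phi'$ be the corresponding values. If $ff'>0$, $|f'|>|f|$ and $|S'|<|S|$, then $\Phi'-\Phi$ has the sign of $f$.*

*Proof.* Both $f$ and $\Phi$ are invariant under $(S,T)\mapsto(-S,-T)$. So assume $T,T'>0$, in which case $S$ and $S'$ have the same sign. Put
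$$Z=ST,\qquad K=3+S^2-Z+T^2\ge3,\qquad \kappa=\frac{1+2Z}{1+Z}\in\left(\tfrac23,\tfrac65\right).$$
Along a path, let $\xi,\rho,\lambda$ be the derivatives of $\log|S|$, $\log T$ and $\log|f|$. By (3),
$$\lambda=\kappa(\xi+\rho)-\frac{2S^2}{1+S^2}\,\xi-\frac{2T^2}{1+T^2}\,\rho.\tag{4}$$
Both fractions are less than $\frac25$. So $|f|$ has positive partial derivatives in $|S|$ and in $T$, and hence $T'>T$.

Move $(|S|,|f|)$ linearly to $(|S'|,|f'|)$. By this monotonicity, at each time there is a unique value in $[T,T']$ satisfying (3), and it varies smoothly. Along the resulting path $\xi<0<\lambda$, and therefore $\rho>0$. We have
$$(\log|A|)'=\left(\kappa-\frac ZK\right)(\xi+\rho)-2S^2\xi\left(\frac2{1+S^2}-\frac1K\right)+\frac{2T^2\rho}{K}.\tag{5}$$
Set $\omega=1-Z/(\kappa K)\in(\frac78,\frac98)$. Eliminating $\xi+\rho$ by (4) gives
$$(\log|A|)'=\omega\lambda-2S^2\xi\left(\frac{2-\omega}{1+S^2}-\frac1K\right)+2T^2\rho\left(\frac{\omega}{1+T^2}+\frac1K\right).$$
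All three terms are positive, so $|A|$ strictly increases.

In (5), the coefficient of $\rho$ is less than $\frac65+\frac1{12}+\frac16<2$. The coefficient of $\xi$ is greater than $\frac23-\frac1{12}-\frac45>-2$. Thus $(\log|A|)'+2\xi-2\rho<0$, so $|A|S^2/T^2$ decreases.

It follows that $|A|(1-S^2/T^2)$ strictly increases. Since $A$ has the sign of $f$, the lemma follows. ∎

### 4.2 Signs that determine the sign of the Schwarzian

A *gadget* consists of lines $l,l',w$ and points $q,o$, with $o\in l\cap l'\cap w$ and $q\in w$. A *passage* through the gadget is a triple $(P,m,P')$ with $P\in l$, $P'\in l'$ and $q,P,P'\in m$. The passage has *sign* $\chi\in\{1,-1\}$ if:

- **(S1)** $\langle q,l\rangle$, $\langle q,l'\rangle$ and $\langle P,w\rangle$ are nonzero and have the same sign;
- **(S2)** $\chi\langle P',l\rangle>0>\chi\langle P,l'\rangle$.

Reversing the signs of all pairings preserves (S1) and reverses $\chi$.

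**Lemma 9.** *Suppose a gadget and finitely many passages of sign $\chi$ form a narrow set, and the initial points $P$ are not all equal. Let $I\subset l$ and $I'\subset l'$ be the arcs spanned by the initial and the final points. Then projection from $q$ is an increasing diffeomorphism $I\to I'$ that takes each $P$ to its $P'$. In standard coordinates, its Schwarzian derivative has sign $\chi$ everywhere.*

*Proof.* Consider any passage of sign $\chi$. By (G3), $\langle q,l\rangle$ has the sign of $(x_q-x_o)(x_w-x_l)$, and $\langle P,w\rangle$ has the sign of $(x_P-x_o)(x_l-x_w)$. So (S1) gives
$$x_o\text{ lies strictly between }x_q\text{ and }x_P.\tag{6}$$
Applying (G2) along $m$ gives two cases.

- **(i)** If $\langle q,l\rangle$ has sign $\chi$, then $P'$ lies strictly between $q$ and $P$.
- **(ii)** If $\langle q,l\rangle$ has sign $-\chi$, then $P$ lies strictly between $q$ and $P'$.

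In all the passages, therefore, $x_q-x_P$ and $x_q-x_{P'}$ have the sign of $x_q-x_o$. By (G3), the interval $J$ spanned by the abscissas $x_m$ contains neither $x_l$ nor $x_{l'}$.

For $a\in J$, the line through $q$ with abscissa $a$ meets $l$ and $l'$ in points $P,P'$ that depend smoothly on $a$. Implicit differentiation gives
$$\frac{dx_P}{da}=\frac{\varphi'(x_P-a)-\varphi'(x_q-a)}{\varphi'(x_P-a)-\varphi'(x_P-x_l)}.$$
By (G3), this is nonzero and has the sign of $\langle q,l\rangle$. The same holds for $P'$. So $P$ and $P'$ sweep $I$ and $I'$ in the same direction. Every intermediate passage is narrow, and by (G2) it has sign $\chi$.

Fix one such passage. Use the notation of §4.1 for $l$, and primed notation for $l'$. Since $|o-l|=|o-l'|=1$,
$$f'-f=(q-o)\cdot(l-l').$$
Each of the two vectors on the right is a difference of two vectors $\mathbf e(\theta)$ with $|\tan\theta|<\frac12$. So each has slope less than $1$ in absolute value, and $f'-f$ has the sign of $(x_q-x_o)(x_l-x_{l'})$. By (6) and (G3), this is the sign of $-\langle P,l'\rangle$, which is $\chi$.

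In case (i), $f$ and $f'$ have sign $\chi$, with $|f'|>|f|$ and $|S'|<|S|$. In case (ii), they have sign $-\chi$, with $|f|>|f'|$ and $|S|<|S'|$. In both cases Lemma 8 gives $\chi(\Phi'-\Phi)>0$.

Finally, for the standard coordinates $u,u'$ of $P,P'$, Lemma 7 and the chain rule give
$$\{u',u\}\,(du/d\alpha)^2=\tfrac32(\Phi'-\Phi).\qquad∎$$

## 5. Proof of Theorem 2

### 5.1 A closed sequence of six positive passages

For small $\varepsilon>0$, introduce scaled coordinates:
$$\text{point }[x,y]=\left(\varepsilon x,\ \varepsilon^2(y-\tfrac{x^2}2)\right),\qquad \text{line }[a,c]=\left(\varepsilon a,\ \varepsilon^2(c+\tfrac{a^2}2)-1\right).$$
The pairing divided by $\varepsilon^2$ extends smoothly to $\varepsilon=0$, where it equals $y-ax-c$. So at $\varepsilon=0$ we have ordinary straight lines, and nondegenerate joins and meets vary smoothly with $\varepsilon$.

Let
$$P_0=[-2,0],\quad P_1=[-1,1],\quad P_2=[1,-1],\quad P_3=[2,0].$$
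Let $l_0,l_1,l_2,l_3$ pass through these points respectively, with $a=0,-3,-4,0$. Since $\varphi$ is even, $l_3=l_0$.

For $j=0,1,2$, let $m_j$ join $P_j$ and $P_{j+1}$. Let $q_0,q_1,q_2$ lie on $m_0,m_1,m_2$ with scaled abscissas $\mu,9,0$, where $\mu\in[1,3]$ is a parameter. Put $o_j=l_j\cap l_{j+1}$, and let $w_j$ join $o_j$ and $q_j$.

At $\varepsilon=0$ the data, with scaled pairings, are as follows.

| | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $l_j$ | $y=0$ | $y=-3x-2$ | $y=-4x+3$ |
| $q_j$ | $[\mu,\mu+2]$ | $[9,-9]$ | $[0,-2]$ |
| abscissa of $o_j$ | $-2/3$ | $5$ | $3/4$ |
| $\langle q_j,l_j\rangle$ | $\mu+2$ | $20$ | $-5$ |
| $\langle q_j,l_{j+1}\rangle$ | $4\mu+4$ | $24$ | $-2$ |
| $\langle P_{j+1},l_j\rangle$ | $1$ | $4$ | $5$ |
| $\langle P_j,l_{j+1}\rangle$ | $-4$ | $-6$ | $-1$ |
| derivative of the projection at $P_j$ | $\frac{\mu+1}{4(\mu+2)}$ | $\frac8{15}$ | $10$ |

The last row uses the formula for projection between straight lines,
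$$\frac{dx_{P'}}{dx_P}=\frac{\langle q,l\rangle}{\langle q,l'\rangle}\left(\frac{x_{P'}-x_q}{x_P-x_q}\right)^2.$$

In each column, the abscissa of $o_j$ is strictly between those of $P_j$ and $q_j$. So $\langle P_j,w_j\rangle$ has the sign of $\langle q_j,l_j\rangle$. Hence, for all small $\varepsilon>0$ and all $\mu\in[1,3]$, the passages $(P_j,m_j,P_{j+1})$ have sign $+1$.

Reflection in the $y$-axis preserves pairings, fixes $l_0$, and exchanges $P_0$ and $P_3$. Define gadget and passage $j+3$ as the reflections of gadget and passage $j$. This gives six positive passages, with $l_6=l_0$ and $P_6=P_0$.

Let $g$ be the composition of the six projections, defined near $P_0$ on $l_0$. Then $g=h\circ h$, where $h$ is the composition of the first three projections followed by the reflection. The map $h$ is decreasing and fixes $P_0$. At $\varepsilon=0$, its derivative there is
$$-\frac{4(\mu+1)}{3(\mu+2)},$$
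which equals $-8/9$ at $\mu=1$ and $-16/15$ at $\mu=3$.

Put $\delta=10^{-4}$. Fix $\varepsilon>0$ so small that the six passages are positive and the following also hold:

- $h'(P_0)>-1$ at $\mu=1$, and $h'(P_0)<-1$ at $\mu=3$;
- for all $\mu\in[1,3]$, all the points are at distance less than $\delta$ from $(0,0)$, and all the lines are at distance less than $\delta$ from $(0,-1)$.

Let $\mu_*$ be the least parameter with $h'(P_0)=-1$. Work in the standard coordinate on $l_0$, and let $u_0$ be the coordinate of $P_0$. At $\mu=\mu_*$, the relation $g=h\circ h$ gives $g'(u_0)=1$ and $g''(u_0)=0$. Lemma 9, applied to nearby passages, gives $\{g,u\}>0$. Hence $g'''(u_0)>0$.

So we can choose $u_1<u_0<u_4$ with $g(u_1)<u_1$ and $g(u_4)>u_4$. Take them so close to $u_0$ that every starting point in $[u_1,u_4]$ gives six positive passages within the same $\delta$-neighbourhoods.

Now decrease $\mu$ slightly. These properties persist, and $0<g'(u_0)<1$. Choosing $u_2<u_0<u_3$ close enough to $u_0$, we obtain
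$$g(u_1)<u_1<u_2<g(u_2)<g(u_3)<u_3<u_4<g(u_4).\tag{7}$$

### 5.2 The graph

Form the following construction, where $0\le j\le5$ and $1\le i\le4$. The line $l_3$ is listed separately from $l_0$, while $l_6$ means $l_0$.

- The $l_j$ and $q_j$ have no parents.
- The point $o_j$ has parents $l_j,l_{j+1}$, and the line $w_j$ has parents $o_j,q_j$.
- The point $P^i_0\in l_0$ with coordinate $u_i$ has the single parent $l_0$.
- The line $m^i_j$ has parents $P^i_j,q_j$, and the point $P^i_{j+1}$ has parents $m^i_j,l_{j+1}$.

Thus $P_6^i$ has coordinate $g(u_i)$. Apply Lemma 3, keeping the clusters in the $\delta$-neighbourhoods. The clusters have $12+48+4(2+48)=260$ members in total.

Add a point $p^*=(0,-3\delta)$ and a line $l^*=(0,-1+3\delta)$, and regard all $262$ objects as elements of the Euclidean plane. Then $p^*$ is within distance $1$ of every line, including $l^*$, and $l^*$ is within distance $1$ of every point. Cluster members $p,l$ are within distance $1$ exactly when $\langle p,l\rangle<0$.

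Take $24$ copies of this set, translated by $(b/25,0)$ for $b=0,\dots,23$. Let $G$ be the UDG of their union. It has $24\cdot262=6288$ vertices. Write $U_b$ and $W_b$ for the points and the lines of copy $b$.

Since $23/25+6\delta<1$, both $\bigcup U_b$ and $\bigcup W_b$ are cliques. Since $\sqrt{1+25^{-2}}-6\delta>1$, there are no edges between $U_b$ and $W_c$ for $b\ne c$.

Let $G'$ be the bipartite complement of $G$. In $G'$, any two vertices from different copies are adjacent. Suppose, for a contradiction, that $G'$ has a representation. We may assume that no distance equals $1$, and we identify vertices with their positions.

### 5.3 One copy is narrow

In each copy $b$, let $\Lambda_b$ be the straight line through the non-adjacent vertices $p^*$ and $l^*$.

Two non-edges from different copies induce a $C_4$. By the crossing lemma, for $c\ne b$ the ends of every non-edge of copy $b$ lie strictly on opposite sides of $\Lambda_c$. The non-edges of copy $b$ form a connected bipartite graph with parts $U_b,W_b$, because of $p^*$ and $l^*$. Hence $\Lambda_c$ strictly separates $U_b$ from $W_b$. (This separation argument is from [1].)

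In particular, the $24$ lines $\Lambda_b$ have distinct directions modulo $\pi$. Order these directions cyclically. For some $b$, the two gaps next to the direction of $\Lambda_b$ sum to at most $2\pi/24$.

For this $b$, consider the convex set $\operatorname{conv}U_b-\operatorname{conv}W_b$. It contains a vector parallel to $\Lambda_b$, and it avoids every line through the origin parallel to some $\Lambda_c$ with $c\ne b$. So it lies in an open sector of angle at most $\pi/12$.

Rotate the representation so that the positive $y$-axis bisects this sector. The sets $U_b$ and $W_b$ are cliques joined by at least one edge, so all distances between them are at most $3$. Therefore, for $p\in U_b$ and $l\in W_b$,
$$y_p>y_l,\qquad |x_p-x_l|\le3\sin\frac\pi{24}<\frac25 .$$

The positions of copy $b$ thus form a narrow set in arc geometry, in which a point and a line are adjacent exactly when their pairing is negative. Because $G'$ is the bipartite complement, every pairing between cluster members has the opposite sign to its original one.

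### 5.4 The contradiction

Apply Lemma 3(b) with $\chi=-1$. The hatted objects form a narrow set. They give six gadgets with four passages each, and all these passages have sign $-1$.

We check the order of the eight points $\hat P^i_0,\hat P^i_6$ on $\hat l_0$. In the original construction, each of the eight points has a parent incidence with a second line, namely $m^i_0$ or $m^i_5$. This line misses the other seven points. By (G2), the point lies between two others exactly when those two have opposite signs against its second line.

These relations survive the reversal of all signs. So the hatted points are distinct and occur in the order (7) or its reverse. In the latter case, relabel $i$ as $5-i$, which restores the form (7).

By Lemma 9, the six hatted projections compose to an increasing diffeomorphism $\hat g$ on $[\hat u_1,\hat u_4]$ with negative Schwarzian derivative. Here $\hat u_i$ is the standard coordinate of $\hat P^i_0$. By (7), the function $\hat g(u)-u$ has signs $-,+,-,+$ at $\hat u_1<\hat u_2<\hat u_3<\hat u_4$.

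The mean value theorem gives $v_1<v_2<v_3$ with
$$\hat g'(v_1)>1,\qquad \hat g'(v_2)<1,\qquad \hat g'(v_3)>1.$$
So the positive function $\hat g'$ has an interior minimum on $[v_1,v_3]$. At that point $\hat g''=0$ and $\hat g'''\ge0$, which gives $\{\hat g,u\}\ge0$. This is a contradiction.

Hence $G'$ is not a UDG, and Theorem 2 is proved. ∎
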